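# Backdoor Depth to Bounded Treewidth, and a Dichotomy for Heterogeneous Base Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that SAT and #SAT are fixed-parameter tractable when parameterized by backdoor depth into formulas of bounded incidence treewidth. We also determine, for every union of the classes Horn, dual Horn, Krom and treewidth at most t, whether backdoor depth has an FPT-approximation. In the positive cases we find depth $2^{O((k+t)^3)}$ when the optimum is at most k. For Horn and for Krom this improves the previous doubly exponential bound. The proof combines the obstruction-and-killer argument of Gaspers and Szeider with nested multiplicative weight updates.

## 1. Introduction

Mählmann, Siebertz and Vigny [15] introduced the *backdoor depth* of a CNF formula F into a class $\mathcal C$:

$$
\operatorname{dep}_{\mathcal C}(F)=
\begin{cases}
0 & F\in\mathcal C,\\
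1+\min_x\max_{a\in\{0,1\}}\operatorname{dep}_{\mathcal C}(F[x=a]) & F\notin\mathcal C \text{ is connected},\\
\max\{\operatorname{dep}_{\mathcal C}(H): H\text{ a component of }F\} & \text{otherwise.}
\end{cases}
$$

A *$\mathcal C$-tree* for F records such a recursion. Each inner node branches on a variable or splits its formula into components, and every leaf formula lies in $\mathcal C$. Its depth is the largest number of branchings on a root-to-leaf path. Backdoor depth is at most the size of a smallest strong backdoor set and can be arbitrarily smaller.

A shallow tree makes SAT easy when $\mathcal C$ is tractable, so the problem is to find one. An *FPT-approximation* takes F and k and runs in time $f(k)n^{O(1)}$. It either returns a $\mathcal C$-tree of depth at most h(k) or correctly reports $\operatorname{dep}_{\mathcal C}(F)>k$. Here f and h are computable, and n is the number of variables and clauses.

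Horn, dHorn and Krom are the classes in which every clause has, respectively, at most one positive literal, at most one negative literal, and at most two literals. $\mathcal W_t$ is the class of formulas whose incidence graph has treewidth at most t.

### Previous results

- **Backdoor size.** Gaspers and Szeider gave FPT-approximations for strong backdoor size into nested formulas [11] and into $\mathcal W_t$ [12]. Bilyk, Munduzbaev, Sharma and Siam [3] recently showed that exact detection is FPT for t = 1 and W[1]-hard for t ≥ 2. For weak backdoors see [7].
- **Backdoor depth.** The paper [15] handles the edgeless class $\mathcal W_0$. Dreier, Ordyniak and Szeider [8] handle each of Horn, dHorn and Krom separately, obtaining depth $2^{2^{O(k)}}$. They later treated finite constraint languages, where arity is bounded [9].
- **Unions of classes.** Gaspers et al. [10] classified backdoor size detection for unions of Schaefer classes. Extending backdoor depth to such heterogeneous classes, for example Horn ∪ Krom, and to q-Horn formulas was left open in [8].

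To our knowledge, no fixed-parameter algorithm for SAT was known for depth into $\mathcal W_t$ with any t ≥ 1.

### New results

Throughout, k, t ≥ 1.

**Theorem 1.** The satisfying assignments of a CNF formula F with $\operatorname{dep}_{\mathcal W_t}(F)\le k$ can be counted in time $2^{2^{O((k+t)^3)}}n^{O(1)}$. No backdoor has to be supplied, and clause width is unrestricted.

**Theorem 2.** Let $\mathcal C$ be a nonempty union of classes from {Horn, dHorn, Krom, $\mathcal W_t$} that uses at most one of Horn, dHorn and $\mathcal W_t$. A deterministic algorithm running in time $f(k,t)n^{O(1)}$, with f computable, either returns a $\mathcal C$-tree of depth $2^{O((k+t)^3)}$ or correctly reports $\operatorname{dep}_{\mathcal C}(F)>k$. If $\mathcal W_t$ is not used, the depth is $2^{O(k^3)}$ and $f=2^{2^{O(k^3)}}$. In all these cases SAT is fixed-parameter tractable in the depth and t.

**Theorem 3.** Fix t. Unless FPT = W[1], there is no FPT-approximation for any other nonempty union of these four classes, nor for q-Horn.

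Theorem 1 covers formulas that [8] and [12] do not. Following [12], take a p × p grid of variables with one positive binary clause per edge. Add a new literal x to the horizontal clauses and ¬x to the vertical ones. Now take p disjoint copies and add one common literal y to all clauses. Finally, give each clause p private positive and p private negative literals.

Branching on y and then on the local x shows that the depth into $\mathcal W_1$ is at most 2. However, every strong backdoor into $\mathcal W_{p-1}$ needs a variable other than y from each copy. The depth into Horn ∪ dHorn ∪ Krom is at least p − 1, as one sees by always falsifying the literals of one fixed clause.

### Method

We use the key idea of [11]. A large grid minor supplies many disjoint obstructions, each of which a backdoor must *kill*. If many variables are adjacent to many of these obstructions, they form a new obstruction. Moreover, a suitable value for a variable preserves at least half of the objects that the variable does not kill.

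In [11] this gives a bounded set of variables meeting every small backdoor. That is not enough for depth, because a shallow tree may use unboundedly many variables. We instead prove a weighted version, which finds an obstruction whose killers have small total weight. Multiplicative weight updates [2] then give a distribution of obstructions of which no variable kills more than a small fraction. We join a fraction of them to a common root and repeat this k times. Recursively joined obstructions also appear in [8, 15]. There the parts must be separated from each other, whereas ours may overlap.

## 2. Preliminaries

No clause contains complementary literals. We identify a formula with its signed incidence graph, whose vertex set V(F) consists of the variables and the clauses. For U ⊆ V(F), let $F\langle U\rangle$ be the induced subformula.

A variable *survives* a partial assignment α if it is unassigned. A clause survives if α does not satisfy it. A set survives if all its vertices do. The formula F[α] is induced by the surviving vertices. Thus isolated variables are kept and, as in [12], clauses that become equal are not merged. Section 8 treats the other convention.

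Our classes contain all one-vertex formulas and are *hereditary*, that is, closed under induced subformulas. The definition of depth gives $\operatorname{dep}(F)\le 1+\max_a\operatorname{dep}(F[x=a])$ for every variable x. Also,

$$\operatorname{dep}(H)\le\operatorname{dep}(F)\quad\text{for every component } H \text{ of } F[\alpha].\tag{1}$$

To see (1), it suffices to treat one assignment y = b in a connected $F\notin\mathcal C$. Let x be an optimal first variable for F. If x = y, the claim is immediate. Otherwise, branch on x in F[y = b] and apply induction on the number of variables to F[x = 0] and F[x = 1].

We use the following published results.

- **(A)** There is a polynomial g such that every graph of treewidth greater than g(h) has an h × h grid minor [5].
- **(B)** In time $2^{\operatorname{poly}(w)}n^{O(1)}$ one can find a tree decomposition of width at most w or decide that none exists [4]. Given one, a model of an h-vertex minor can be found, if it exists, in time $2^{\operatorname{poly}(w,h)}n^{O(1)}$ [1].
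- **(C)** #SAT on $\mathcal W_w$ is solvable in time $2^{\operatorname{poly}(w)}n^{O(1)}$ [4, 16].
- **(D)** Model checking for monadic second-order logic (MSO) is fixed-parameter tractable in treewidth and sentence length [6]. The finite set of forbidden minors for treewidth at most t is computable from t [14].
- **(E)** Unless FPT = W[1], no FPT algorithm finds a dominating set of size at most h(k) whenever one of size k exists, for any computable h [13]. The same then holds for Hitting Set.

In Sections 2–6 we may assume, by flipping signs if necessary, that $\mathcal C=\mathcal B$ or $\mathcal C=\mathcal B\cup\mathrm{Krom}$. There are two cases:

- the *syntactic case*: $\mathcal B=\mathrm{Horn}$, or $\mathcal B=\emptyset$ and $\mathcal C=\mathrm{Krom}$; here we set t = 1;
- the *treewidth case*: $\mathcal B=\mathcal W_t$.

Put $d=2^k(t+2)$. In the syntactic case, call a formula *sparse* if every clause has at most d positive literals. In the treewidth case, call it sparse if its incidence graph has an orientation with all out-degrees at most d. Sparsity is hereditary. It can be tested in polynomial time, by a flow computation in the treewidth case.

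**Lemma 1.** If $\operatorname{dep}_{\mathcal C}(F)\le k$, then F is sparse.

*Proof.* In the syntactic case, fix a clause and follow an optimal tree, always choosing a value and a component in which the clause survives. It loses at most k literals and ends with at most two positive ones. So it had at most k + 2 ≤ d.

In the treewidth case we prove the out-degree bound $2^k(t+2)-1$ by induction on k ≥ 0, one component at a time. A component in $\mathcal C$ has an orientation with out-degrees at most max(t, 2) ≤ t + 1. In any other component, let x be an optimal first variable and orient its edges toward x. Every other edge survives x = 0 or x = 1, and we orient it as in one of those two restrictions. Out-degrees are then at most $2(2^{k-1}(t+2)-1)+1$. ∎

## 3. Certificates of large depth

Let H be a formula and U ⊆ V(H). As in [11], a variable *kills* U if it belongs to U or occurs with both signs in the clauses of U. Let κ(U) be the set of killers. If x ∉ κ(U), then U survives x = a for some a.

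A *rooted set* (U, v) is a connected set U with a vertex v ∈ U. In the syntactic case we require v to be a variable.

Fix $\gamma=2^{-k}$, $\ell=\lceil\log_2(2n)\rceil$ and $M=4\ell/\gamma$, where n refers to the original input.

**Definition.** A *certificate* in H has a level, a root, and a random connected set containing the root, called its *thread*.

- A level-0 certificate is a rooted set (U, v) with $H\langle U\rangle\notin\mathcal C$. Its thread is U.
- A level-j certificate with root v consists of level-(j−1) certificates $Q_1,\dots,Q_M$, with roots $v_1,\dots,v_M$, and rooted sets $(P_i,v)$ with $v_i\in P_i$. To draw its thread, choose i uniformly, draw the thread $U_i$ of $Q_i$, and take $U=P_i\cup U_i$. We require
$$\Pr_{i,U_i}[x\in\kappa(U_i)]\le\gamma\quad\text{for every variable }x.\tag{2}$$

A certificate in a component H′ of H[α] is also a certificate in H. Indeed, a variable outside H′ that occurs in a clause of H′ is assigned by α. It occurs in such clauses only with its falsified sign, so it kills no subset of V(H′).

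**Lemma 2.** If H has a level-k certificate, then $\operatorname{dep}_{\mathcal C}(H)>k$.

*Proof.* We prove the following by induction on j.

> If the thread U of a level-j certificate with root v survives α with probability greater than $(2^j-1)\gamma$, then the component J of H[α] containing v has depth greater than j.

Some thread survives. It lies in J and contains a level-0 certificate, so $J\notin\mathcal C$. This settles j = 0.

For j ≥ 1, let x be an optimal first variable for J. By (2), with probability greater than $(2^j-2)\gamma$, the thread U survives α and $x\notin\kappa(U_i)$. Hence for some value a,

$$\Pr[U\text{ survives }\alpha\text{ and }U_i\text{ survives }x=a]>(2^{j-1}-1)\gamma .$$

Fix an index i for which this inequality holds conditionally on i. The probability is positive, so $P_i$ survives α and $v_i\in V(J)$.

Apply the induction hypothesis to $Q_i$ and α ∪ {x = a}. The component containing $v_i$ has depth greater than j − 1, and it is a component of J[x = a]. Therefore dep(J) > j.

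Finally take j = k and α = ∅, using $(2^k-1)\gamma<1$. ∎

## 4. Sets of small weight

For a variable x, put $T_H(x)=\{x\}$. For a clause c, let $T_H(c)$ consist of

- the variables of H occurring positively in c, in the syntactic case;
- all variables of H occurring in c, in the treewidth case.

Write $T_H(U)=\bigcup_{u\in U}T_H(u)$. Every member of $T_H(U)$ lies in U or has a neighbor in U. Define the *load* of a rooted set by

$$
L_H(U,v)=\begin{cases}T_H(U)&v\text{ is a variable},\\ T_H(U\setminus\{v\})&v\text{ is a clause}.\end{cases}
$$

Then

$$\kappa(U)\subseteq L_H(U,v).\tag{3}$$

Variables of U belong to the load by definition. A variable occurring with both signs has a positive occurrence, which suffices in the syntactic case. It also occurs in a clause other than the root, which suffices in the treewidth case.

A *weighting* w gives the variables nonnegative rational weights of total at most 1. A clause c is *η-heavy* if $w(T_H(c))>\eta$.

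**Lemma 3.** Let H be sparse, let 0 < η ≤ 1, and suppose every variable has weight at most η/(2d).

(a) There are at most 2d/η heavy clauses, and none in the syntactic case.

(b) Let O be a connected set without heavy clauses, with $w(T_H(O))\ge\eta$. Every v ∈ O lies in a connected B ⊆ O with $\eta\le w(T_H(B))<2\eta$.

*Proof.* (a) The syntactic case is immediate. In the treewidth case, fix an orientation with out-degrees at most d. The out-neighbors of a clause weigh at most η/2, so the in-neighbors of a heavy clause weigh more than η/2. Each variable is an in-neighbor of at most d clauses, which gives the bound.

(b) Grow B from v one vertex at a time, and stop when $w(T_H(B))\ge\eta$. Each vertex adds at most η. ∎

The next lemma supplies the common roots.

**Lemma 4.** Under the hypotheses of Lemma 3, suppose H is connected and has a variable. In polynomial time we can find a set Z of at most (2d+1)/η vertices and, for every vertex v, a rooted set $(P_v,z_v)$ with

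$$v\in P_v,\qquad z_v\in Z,\qquad w(L_H(P_v,z_v))\le4\eta .$$

*Proof.* If the variables of H have total weight below η, let Z consist of any one variable and take $P_v=V(H)$. Assume otherwise.

Put all heavy clauses in Z. For a heavy clause v, use ({v}, v). For any other vertex v, let O be its component after the heavy clauses are deleted.

If $w(T_H(O))<\eta$, then O ≠ V(H), so O is adjacent to a heavy clause z. Use (O ∪ {z}, z). Otherwise, let $B_v$ be the set given by Lemma 3(b).

Among these sets $B_v$, choose a maximal family whose sets $T_H(B_v)$ are pairwise disjoint. It has at most 1/η members. For each member B, add to Z one variable $z_B\in T_H(B)$.

For every remaining v, maximality gives a member B and a variable $y\in T_H(B_v)\cap T_H(B)$. The set $B_v\cup B\cup\{y,z_B\}$ is connected. Rooted at $z_B$, it has load $T_H(B_v)\cup T_H(B)$, of weight below 4η. ∎

### Parameters

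Put $\varepsilon_k=1$. For j = k, …, 1, define

$$\eta_j=\varepsilon_j/6,\qquad q_j=(2d+1)/\eta_j,\qquad \varepsilon_{j-1}=\gamma/(4q_j).$$

In particular, $2\varepsilon_{j-1}\le\eta_j$. Next put

$$r=t+1,\qquad \rho=\varepsilon_0/3,\qquad \eta_0=\rho/(2r),\qquad m=(r+1)/\eta_0,$$

$$s_0=2dr\,m^{r+1},\qquad s_j=s_{j-1}/\eta_j,\qquad D_j=1/\rho+s_0+\dots+s_j .$$

The numbers $q_j,m,s_j,D_j$ are integers, and $1/s_j\le\eta_j/(2d)$ for 0 ≤ j ≤ k.

Let $t'=g(mr)+2d/\eta_0$. Obtain $\mathcal B'$ and $\mathcal C'$ from $\mathcal B$ and $\mathcal C$ by replacing $\mathcal W_t$ with $\mathcal W_{t'}$. In the syntactic case nothing changes.

Since $\varepsilon_j/\varepsilon_{j-1}=24\cdot2^k(2d+1)$, we have

$$1/\varepsilon_0,\ m,\ t'\le2^{O((k+t)^2)},\qquad D_k\le2^{O((k+t)^3)}.$$

The following is our weighted form of the Gaspers–Szeider argument [11, 12].

**Lemma 5.** Let H be sparse, with every variable of weight at most $1/s_0$. Let $J\notin\mathcal B'$ be a connected induced subformula of H that has a variable. In time $2^{\operatorname{poly}(t',m)}n^{O(1)}$ we can find a connected U ⊆ V(H), containing a variable of J, such that

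$$H\langle U\rangle\notin\mathcal B\qquad\text{and}\qquad w(T_H(U))\le\rho .$$

*Proof.* If $\mathcal B=\emptyset$, take one variable of J. If $\mathcal B=\mathrm{Horn}$, take a non-Horn clause of J and two of its positive variables in J. In both cases the weight is at most $d/s_0\le\rho$.

Now let $\mathcal B=\mathcal W_t$. Delete from J the clauses that are $\eta_0$-heavy in H. By Lemma 3(a), the remaining graph has treewidth greater than g(mr). Delete further vertices as long as this stays true. The result has treewidth at most g(mr) + 1, so (A) and (B) find an mr × mr grid minor in it.

The r × r subgrids give disjoint connected sets $O_1,\dots,O_m$, each inducing treewidth at least r > t. If some $w(T_H(O_i))<\eta_0$, return $O_i$.

Otherwise, Lemma 3(b) gives connected sets $B_i\subseteq O_i$ with $\eta_0\le w(T_H(B_i))<2\eta_0$. Put $X_i=T_H(B_i)\setminus B_i$. Since the $B_i$ are disjoint,

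$$\sum_{i=1}^m w(X_i)\ge m\eta_0-1=r .$$

Variables lying in fewer than r of the $X_i$ contribute at most r − 1 to this sum. So the variables lying in at least r of them have total weight at least 1/m. Hence some r-element index set I satisfies

$$w\Big(\bigcap_{i\in I}X_i\Big)\ge m^{-r-1}\ge r/s_0 .$$

Find I by enumeration. The intersection contains at least r variables. Each lies outside every $B_i$ with i ∈ I and has a neighbor in every such $B_i$.

Let U consist of r of these variables and the sets $B_i$ for i ∈ I. Then $H\langle U\rangle$ is connected and has a $K_{r,r}$ minor, so its treewidth exceeds t. Also, $T_H(U)=\bigcup_{i\in I}T_H(B_i)$ has weight below $2r\eta_0=\rho$. If U contains no variable of J, add one that is adjacent to some $B_i$ with i ∈ I. This does not change $T_H(U)$. ∎

## 5. The algorithm

**Proposition 6.** For 0 ≤ j ≤ k there is a procedure $\mathrm{Search}_j(F,w)$ that takes a sparse formula F with at most n vertices and a weighting w. It returns one of the following:

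1. a $\mathcal C'$-tree for F of depth at most $D_j$;
2. an assignment α to at most $s_j$ variables, a component H of F[α], and a level-j certificate in H whose root v and thread U satisfy
$$\mathbb E\,[w(L_H(U,v))]\le\varepsilon_j .\tag{4}$$

*Proof.* Branch on all variables of weight greater than $1/s_j$. There are at most $s_j$ of them. For every resulting assignment α, consider every component H of F[α]. Components in $\mathcal C'$ become leaves.

Any other component H is sparse and has a variable, and all its variables weigh at most $1/s_j$. We show how to find either a $\mathcal C'$-tree for H of depth at most $D_j-s_j$ or a certificate in H satisfying (4). If we get trees for all these components, we combine them into outcome 1. Otherwise we have outcome 2.

**Level 0, when $\mathcal C=\mathcal B$.** Apply Lemma 5 with J = H, and root the resulting set at a variable.

**Level 0, when $\mathcal C=\mathcal B\cup\mathrm{Krom}$.** Call a clause *wide* if it has at least three literals in H. Let A be the set of variables of H in wide clauses. Let Γ be the graph on the variables of H whose edges are the two-literal clauses of H.

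Let δ(x) be the least weight of a Γ-path from A to x, counting all its vertices. Such a path exists because H is connected and not Krom. Define

$$Y_\theta=\{x:\delta(x)-w(x)<\theta\le\delta(x)\}.$$

Since $\int_0^\rho|Y_\theta|\,d\theta\le1$, some θ ∈ (0, ρ] has $|Y_\theta|\le1/\rho$. We find it by sorting the interval endpoints. Branch on $Y_\theta$. If all resulting components lie in $\mathcal C'$, we have the required tree.

Otherwise, let $J\notin\mathcal C'$ be one of these components. It contains a wide clause. We claim that every variable x of J has δ(x) < θ.

A shortest path in J from x to a wide clause gives a Γ-path $x_0,\dots,x_p=x$ that starts in A and avoids $Y_\theta$. We have $\delta(x_0)-w(x_0)=0<\theta$, so $\delta(x_0)<\theta$. If $\delta(x_i)<\theta$, then $\delta(x_{i+1})-w(x_{i+1})<\theta$, and so $\delta(x_{i+1})<\theta$. This proves the claim.

Apply Lemma 5 to J. It gives a set containing a variable x of J. Add to this set

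- a Γ-path of weight below ρ from x to A, with its two-literal clauses;
- a wide clause c containing the end of that path;
- three variables of c.

The resulting set U is connected, and $H\langle U\rangle$ lies in neither $\mathcal B$ nor Krom. Root it at x in the syntactic case and at c in the treewidth case. Its load weighs at most $2\rho+(d+3)/s_0\le3\rho=\varepsilon_0$.

**Level j ≥ 1.** Write $\varepsilon=\varepsilon_{j-1}$ and $N=\ell/\varepsilon=q_jM$. Set $u_1(x)=1$ for every variable x of H. For i = 1, …, N, do the following.

1. Let $\bar u_i$ be $u_i$ normalized to total 1. Call $\mathrm{Search}_{j-1}(H,(w+\bar u_i)/2)$.
2. If the call returns a tree, use it for H and stop the loop. Its depth is at most $D_{j-1}=D_j-s_j$.
3. Otherwise it returns $\alpha_i$, a component $H_i$ of $H[\alpha_i]$, and a certificate $Q_i$ with root $v_i$ and thread $U_i$. Set
$$p_i(x)=\Pr[x\in L_{H_i}(U_i,v_i)],\qquad u_{i+1}(x)=u_i(x)(1+p_i(x)).$$

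Suppose all N calls return certificates. By (4) at level j − 1,

$$\sum_x w(x)p_i(x)\le2\varepsilon,\qquad \sum_x\bar u_i(x)p_i(x)\le2\varepsilon .\tag{5}$$

So the total of $u_i$ grows by a factor of at most 1 + 2ε per round. Since $2^p\le1+p$ on [0, 1], every variable x satisfies

$$2^{\sum_i p_i(x)}\le u_{N+1}(x)\le n(1+2\varepsilon)^N .$$

Taking logarithms gives

$$\sum_{i=1}^N p_i(x)\le\ell+3\varepsilon N=4\ell=\gamma M.\tag{6}$$

Apply Lemma 4 to H, w and $\eta_j$. Since $|Z|\le q_j$, there are M indices i for which $z_{v_i}$ is the same vertex z. Take z as the root, with the certificates $Q_i$ and the sets $P_i=P_{v_i}$ for these indices. Each $Q_i$ is a certificate in H, and (3) and (6) imply (2). So this is a level-j certificate in H.

It remains to check (4). We have

$$L_H(P_i\cup U_i,z)\subseteq L_H(P_i,z)\ \cup\ L_{H_i}(U_i,v_i)\ \cup\ \operatorname{dom}(\alpha_i).$$

Indeed, the first term accounts for the vertices of $P_i$, including $v_i$. Every other vertex $y\in U_i$ differs from $v_i$ and satisfies $T_H(y)\subseteq T_{H_i}(y)\cup\operatorname{dom}(\alpha_i)$.

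The first term weighs at most $4\eta_j$. By (5), the second has expected weight at most $2\varepsilon\le\eta_j$. The third weighs at most $s_{j-1}/s_j=\eta_j$. The total is at most $6\eta_j=\varepsilon_j$. ∎

**Lemma 7.** $\mathrm{Search}_k(F,0)$ runs in time $2^{2^{O((k+t)^3)}}n^{O(1)}$, where the exponent of n is an absolute constant.

*Proof.* Components partition the surviving vertices. A level-j call on n′ vertices therefore makes its recursive calls on formulas with at most $2^{s_j}q_jMn'$ vertices in total. So the number of calls is at most $(k+1)\,n\prod_{j=1}^k(2^{s_j}q_jM)$.

A level-j certificate has $M^j$ equally likely threads, counted with multiplicity, and we list them explicitly. The probabilities $p_i(x)$ in a level-j call are multiples of $M^{-(j-1)}$. Hence the entries of $\bar u_i$ have $O(q_jMk\log M)$ bits. Every weighting used is a combination of at most k such vectors, with coefficients among $1/2,\dots,2^{-k}$.

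Apart from arithmetic and polynomial-time graph operations, a call enumerates at most $2^{D_k}$ assignments, tests membership in $\mathcal C'$ using (B), and applies Lemma 5. The total time is therefore

$$2^{2^{O((k+t)^3)}}(n\ell^k)^{O(1)}.$$

Finally, $\ell^k\le k!\,e^\ell\le k!\,n^{O(1)}$. ∎

## 6. Proofs of Theorems 1 and 2

If F is not sparse, report $\operatorname{dep}_{\mathcal C}(F)>k$. This is correct by Lemma 1. Otherwise run $\mathrm{Search}_k(F,0)$. If it returns a certificate, Lemma 2 and (1) again give $\operatorname{dep}_{\mathcal C}(F)>k$. In the remaining case we have a $\mathcal C'$-tree of depth at most $D_k$, with $2^{O(D_k)}n$ nodes.

**Proof of Theorem 1.** Take $\mathcal C=\mathcal W_t$. Count the models of each leaf by (C). Add the counts at branching nodes and multiply them at component nodes. No correction factors are needed, since isolated variables are kept. The time bound follows from Lemma 7 and the bounds on $D_k$ and t′. ∎

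**Proof of Theorem 2.** In the syntactic case $\mathcal C'=\mathcal C$, so the tree is the required one.

In the treewidth case we must refine the leaves $J\in\mathcal W_{t'}$. By (D), membership of $J\langle X\rangle$ in $\mathcal C$ is expressed by a computable MSO formula over the signed incidence graph. Define formulas $\varphi_i(X)$ as follows.

- $\varphi_0(X)$ says that every component of $J\langle X\rangle$ lies in $\mathcal C$.
- $\varphi_{i+1}(X)$ says that every component Y of $J\langle X\rangle$ either lies in $\mathcal C$ or contains a variable x such that, for both values a, the subset of Y surviving x = a satisfies $\varphi_i$.

Then $\varphi_i(X)$ expresses $\operatorname{dep}_{\mathcal C}(J\langle X\rangle)\le i$. By (D), we can evaluate these formulas for i ≤ k in fixed-parameter linear time.

If some leaf has depth greater than k, then so does F, by (1). Otherwise we build a $\mathcal C$-tree of depth at most k for each leaf, by testing all choices for each next variable. The combined tree has depth at most $D_k+k$.

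To decide SAT, solve the leaves and propagate the answers, using OR at branching nodes and AND at component nodes. ∎

## 7. Proof of Theorem 3

A formula is *q-Horn* if some map β from literals to {0, ½, 1} satisfies β(x) + β(¬x) = 1 for all x and has sum at most 1 on every clause. This class contains Horn, dHorn and Krom.

After flipping signs if necessary, every class $\mathcal C$ in Theorem 3 has two properties:

- it contains Horn and every formula consisting of one all-positive clause;
- it is contained in q-Horn ∪ $\mathcal W_t$.

We adapt the Hitting Set reduction used in [10] for backdoor size. Let $\mathcal S$ be a family of nonempty sets, whose elements we regard as variables. For each $S\in\mathcal S$, introduce *private* variables: a set $R_S$ of size t + 2, and $z_{S,1},\dots,z_{S,t+1}$. The formula F has the clauses

$$c_{S,i}=\bigvee_{x\in S\cup R_S\cup\{z_{S,i}\}}\neg x\qquad(S\in\mathcal S,\ 1\le i\le t+1),$$

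and one clause $c^*$ containing all variables positively.

Suppose $\mathcal S$ has a hitting set of size k, and branch on its variables. If one of them is set to 1, then $c^*$ disappears and the rest is Horn. If all are set to 0, only the all-positive clause $c^*$ remains. Thus $\operatorname{dep}_{\mathcal C}(F)\le k$.

Conversely, take any $\mathcal C$-tree of depth D. Follow the value 0 at each branching and the component of $c^*$ at each split. At most D variables are assigned on the way to a leaf.

Suppose that for some S, no element of S and no private variable of S is assigned. Then the leaf contains $c^*$, the set $R_S$, and all clauses $c_{S,i}$. It contains $K_{t+1,t+1}$, so it is not in $\mathcal W_t$. For any β, the sums on $c^*$ and $c_{S,1}$ add up to at least $|R_S|\ge3$, so it is not q-Horn. This is a contradiction.

Replacing each assigned private variable by an element of its set therefore gives a hitting set of size at most D. An FPT-approximation for depth would thus contradict (E). ∎

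## 8. Remarks

**Merging equal clauses.** Some authors merge clauses that become equal under an assignment; see [3] for a discussion. This affects only the classes involving $\mathcal W_t$. Fixed-parameter tractability and the dichotomy also hold under that convention, with larger parameter dependence.

Indeed, suppose the input clauses are distinct. After at most k assignments, a clause has at most $2^k$ equal copies. So a merged leaf of treewidth at most t has unmerged treewidth below $t_1=2^k(t+1)$. Run Search with $t_1$ in place of t. Merging cannot increase the treewidth of the resulting leaves. Refine them as in Section 6, letting the MSO test for membership in $\mathcal C$ select one representative from each class of equal clauses. Inequality (1) holds with the same proof. In Section 7, the variables $z_{S,i}$ keep the relevant clauses distinct.

**Limitations.** Our running time is polynomial in n, whereas that of [8] is linear. We do not settle whether depth can be computed exactly in fixed-parameter time in the positive cases. Theorem 3 concerns finding backdoors, and does not exclude SAT algorithms that avoid finding one.
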